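# Collective excitations of an open-shell trapped Fermi gas: solution at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the collective mode problem of a harmonically trapped attractive Fermi gas with an open shell, to leading order in the coupling. The solution covers every shell and every temperature in the superfluid phase. The low band, usually read as a Higgs mode near $2\Delta$, consists of Leggett modes and carries no amplitude weight. At zero temperature its frequencies are exact many-body excitation energies at every even filling. In two dimensions they have a closed form independent of the atom number, with the first monopole line at $\tfrac34\cdot2\Delta$. In the Hartree-free spherical gas we bound all the monopole frequencies and prove that the lowest lies below the pair-breaking threshold at all temperatures. We also show that the thermal low-frequency branch consists of Andreev oscillations, and that an edge mode detaches from the upper band and loses its density weight at $T_c$.

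## I. Introduction

The collective modes of a superfluid show how its order parameter can move. Second sound [1] and amplitude (Higgs) oscillations [2] have been observed in atomic Fermi gases. Small harmonic traps now resolve pairing shell by shell [3], including in open shells [4], where an arbitrarily weak attraction produces pairs [5].

Korolyuk, Kinnunen and Törmä [6] computed the monopole spectrum of a spherical open-shell gas at one system size. They used Bogoliubov-de Gennes (BdG) theory and the generalized random phase approximation (GRPA). They reported a Higgs-like low band, a thermal branch resembling second sound, and an edge mode resembling a Leggett mode [7].

Analytical treatments use one averaged pairing matrix element and place the lowest monopole mode at $2\Delta$, in both three [8] and two dimensions [9]. Reference [8] noted that the numerical frequency is somewhat lower. Beyond mean field, there are few-atom diagonalizations [10,11] and solutions of a reduced pairing model [12].

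Here we keep the full contact interaction and treat all three families analytically at weak coupling. An open shell is a flat band, so we can use the known pseudospin construction of flat-band ground states [13,14] and of their exact pair and Leggett excitations [15]. That construction leaves a matrix whose size grows with the shell. Our main tool is an exact spectral decomposition of the product of two shell projectors, which gives the closed forms and the size-independent bounds. It builds on the Laguerre expansion of oscillator densities [16] and on the coupling of $su(1,1)$ representations by Hahn polynomials [17].

## II. Method

We set $\hbar$, $k_B$, the atomic mass and the trap frequency to one, and work in $d=2$ or $3$ dimensions. Let $P_n$ project on the shell with $n$ quanta. The chemical potential lies in shell $N\ge2$. We write $P=P_N$, $D=\operatorname{tr}P$ and $\rho(\mathbf r)=P(\mathbf r,\mathbf r)$. For $g>0$,

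$$
\hat H=\sum_\sigma\int\psi_\sigma^\dagger\,(\hat n-N+g\bar n)\,\psi_\sigma-g\int\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow , \tag{1}
$$

where $\hat n=\sum_n nP_n$ and $\bar n(\mathbf r)=\sum_{n<N}P_n(\mathbf r,\mathbf r)+\rho/2$. The term $g\bar n$ cancels the Hartree field, which Ref. [6] also omits. For the two-dimensional results it will turn out to be unnecessary.

We take $g\to0$ at fixed $N$ and fixed $T/g$, keeping the shells up to any fixed cutoff $n_c\ge2N$. The cutoff drops out at this order. All frequencies below hold up to $o(g)$.

### Mean field and fluctuations

In Nambu space the BdG Hamiltonian is $\mathcal H=(\hat n-N)\tau_3-\Delta(\mathbf r)\tau_1$. Its density matrix is $R=(e^{\mathcal H/T}+1)^{-1}$, and $\Delta(\mathbf r)=gR_{12}(\mathbf r,\mathbf r)$. The GRPA modes solve

$$
\Omega\,\delta R=[\mathcal H,\delta R]+[V\delta R,R],\qquad (V\delta R)(\mathbf r)=g\,[\operatorname{tr}\delta R(\mathbf r,\mathbf r)-\delta R(\mathbf r,\mathbf r)]. \tag{2}
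$$

At $g=0$, $\mathcal H$ has integer levels $\nu$ with projectors $\Lambda_\nu=P_{N+\nu}\oplus P_{N-\nu}$. Its first-order part, and the limit of $R$, are

$$
\mathcal H_1=-\sum_\nu\Lambda_\nu\Delta\tau_1\Lambda_\nu,\qquad \bar R=\sum_{\nu<0}\Lambda_\nu+\tfrac12(P+m\tau_1),\qquad m=\tanh\frac{P\Delta P}{2T}.
$$

Degenerate perturbation theory for the finite matrix problem (2) gives, near an integer frequency $n$,

$$
(\Omega-n)\,\delta R=[\mathcal H_1,\delta R]+[V\delta R,\bar R], \tag{3}
$$

restricted to the blocks $\Lambda_\nu\,\delta R\,\Lambda_{\nu-n}$.

Let $\Pi_l$ project on the multiplet $l=N,N-2,\dots$ of the open shell, combining $\pm l$ when $d=2$. Put $D_l=\operatorname{tr}\Pi_l$ and $\rho_l(\mathbf r)=\Pi_l(\mathbf r,\mathbf r)$. For an operator $X$ on the shell define

$$
WX=g\,P\,X(\mathbf r,\mathbf r)\,P .
$$

On monopole operators $X=\sum_lX_l\Pi_l$, this is the matrix $W_{ll'}=gD_l^{-1}\int\rho_l\rho_{l'}>0$. It is symmetric for the inner product $\operatorname{tr}X^\dagger Y$, with eigenvalues $w_0\ge w_1\ge\dots\ge w_{\lfloor N/2\rfloor}$. The gap equation becomes

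$$
2\Delta_l=\sum_{l'}W_{ll'}m_{l'},\qquad m_l=\tanh(\Delta_l/2T). \tag{4}
$$

### Products of shell projectors

Let $B_{s,q}$ be the operator on radial functions with kernel $P_{s+q}(\mathbf r,\mathbf r')P_{s-q}(\mathbf r,\mathbf r')$. Define

$$
\gamma=\frac{g}{(2\pi)^{d/2}},\qquad c_n=\frac{\Gamma(n+d/2)}{\Gamma(d/2)\,\Gamma(n+1)} .
$$

We use the orthonormal basis $\chi_j(\mathbf r)=2^{d/4}\phi_j(\sqrt2\,\mathbf r)$, where $\phi_j$ is the $s$-wave oscillator state with $j$ nodes. We show that $B_{s,q}$ vanishes on $\chi_j$ for $j>s$, and that for $0\le j\le s$

$$
gB_{s,q}=\gamma\,C^{1/2}A_{s,q}C^{1/2},\qquad C=\operatorname{diag}(c_{s-j}). \tag{5}
$$

The eigenvectors of $A_{s,q}$ are $\sqrt{c_jc_{s-j}}\,h_K(j)$, $K=0,\dots,s$, where $h_K$ is the orthogonal (Hahn) polynomial of degree $K$ for the weight $c_jc_{s-j}$. Its eigenvalues $\lambda_{Kq}$ do not depend on $s$:

$$
\sum_q\lambda_{Kq}e^{iq\theta}=G_K(\cos\theta). \tag{6}
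$$

Here $G_K$ is the Gegenbauer polynomial of index $(d-1)/2$, normalized to $G_K(1)=1$.

To derive this, regard a kernel $X(\mathbf r_1,\mathbf r_2)$ as a two-particle wave function. Represent it as a polynomial in the oscillator raising operators $\mathbf z_1,\mathbf z_2$, and put

$$
u=\mathbf z_1\cdot\mathbf z_2,\quad v=\tfrac12(\mathbf z_1^2+\mathbf z_2^2),\quad x=\tfrac12(u+v),\quad y=\tfrac12(u-v).
$$

Then $P_n=u^n/n!$, while $x$ and $-y$ raise the radial quantum numbers of the center-of-mass and relative motions. The states with $2s$ quanta in which both motions are $s$ waves form a space $\mathcal S_s$ with orthonormal basis

$$
e_j=\frac{x^jy^{s-j}}{j!\,(s-j)!\sqrt{c_jc_{s-j}}},\qquad e_j(\mathbf r,\mathbf r)=(2\pi)^{-d/4}\sqrt{c_{s-j}}\;\chi_j(\mathbf r). \tag{7}
$$

The second formula uses $\phi_n(0)=(-1)^n\pi^{-d/4}\sqrt{c_n}$. For a rotation-invariant $X$, only the component in $\mathcal S=\bigoplus_s\mathcal S_s$ contributes to $X(\mathbf r,\mathbf r)$. This gives Eq. (5), with $A_{s,q}$ the compression to $\mathcal S_s$ of $P_{s+q}\otimes P_{s-q}$.

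The operators $u$ and $u^\dagger=\partial_1\cdot\partial_2$ conserve $q$ and commute with the projector on $\mathcal S$. With $t=v/u$,

$$
u^\dagger\,u^sf(t)=u^{s-1}\left[(1-t^2)f''-d\,tf'+s(s+d-1)f\right]. \tag{8}
$$

The kernel of $u^\dagger$ in $\mathcal S_K$ is one-dimensional, because $u$ is injective. By Eq. (8) it is spanned by $F_K=u^KG_K(v/u)$. Hence $F_K$ is an eigenvector of $A_{K,q}$, and $u^{s-K}F_K$ is an eigenvector of $A_{s,q}$ with the same eigenvalue.

To find that eigenvalue, evaluate at $\mathbf z_1=\mathbf z_2$. Projecting an invariant polynomial on $\mathcal S$ does not change this value. Weighting the $q$ components by $e^{iq\theta}$ replaces $\mathbf z_{1,2}$ by $e^{\pm i\theta/2}\mathbf z_{1,2}$, so that $v/u$ becomes $\cos\theta$. This proves Eq. (6).

Finally, the vectors $u^{s-K}F_K$ are orthogonal, since by Eq. (8) they belong to distinct eigenvalues of $uu^\dagger$. The coordinates of $u^{s-i}x^i$ are proportional to $\sqrt{c_jc_{s-j}}\,j(j-1)\cdots(j-i+1)$. This identifies the polynomials $h_K$.

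The Fourier series of $G_K$ give the values that we need:

$$
\begin{aligned}
d=2:&\quad \lambda_{2k,0}=b_k^2,\qquad b_k=4^{-k}\tbinom{2k}{k};\\
d=3:&\quad \lambda_{Kq}=1/(K+1)\quad\text{for }|q|\le K,\ K-q\text{ even}.
\end{aligned} \tag{9}
$$

In both dimensions $\lambda_{Kq}=0$ if $K-q$ is odd or $|q|>K$.

## III. Density response spectra

We state the results here and derive them in Sec. IV. In three dimensions, with scattering length $a$ and $g=4\pi|a|$, the natural energy unit is

$$
\varepsilon=\gamma\sqrt{2(N+2)/\pi}\simeq\sqrt2\,k_F|a|/\pi .
$$

**A. Low band.** Equation (4) has a positive solution exactly when $T<T_c=w_0/4$, and this solution is unique. The monopole modes of the open shell are then given by

$$
\Omega\,\theta_l=\sum_{l'}W_{ll'}m_{l'}(\theta_l-\theta_{l'}), \tag{10}
$$

where $\theta_l$ is the phase of the pairs in multiplet $l$. There is one Goldstone mode, $\Omega_0=0$, and there are $\lfloor N/2\rfloor$ Leggett modes, $0<\Omega_1\le\Omega_2\le\dots$. None carries amplitude weight at leading order.

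**B. Beyond mean field.** Put $p$ atoms of each spin in the open shell, with $1\le p\le D-1$. The many-body ground state of Eq. (1) is unique at weak coupling. The nonzero frequencies (10) with $m_l=1$ are its exact first-order excitation energies, for every $p$. They exhaust the leading low-frequency monopole response to density and pairing probes.

**C. Two dimensions.** Results A and B also hold with the physical Hartree field, that is, without the term $g\bar n$. The low band, including all multipoles, is

$$
\boxed{\;\Omega_{kk'}=2\Delta(T)\,(1-b_kb_{k'}),\qquad k,k'\ge0,\quad k+k'\le N.\;} \tag{11}
$$

The angular momentum is $2(k-k')$, and $2\Delta=\gamma\tanh(\Delta/2T)$. The monopole lines therefore lie at

$$
\frac{\Omega_{kk}}{2\Delta(T)}=\frac34,\ \frac{55}{64},\ \frac{231}{256},\ \dots
$$

At $T=0$, all the frequencies (11) are exact in the sense of B.

**D. Three dimensions.** For all $N\ge2$ and $T<T_c$,

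$$
2\Delta_{\min}-\frac{m_{\max}\,\varepsilon}{2k+1}\le\Omega_k\le2\Delta_{\max}-\frac{m_{\min}\,\varepsilon}{\sqrt2\,(2k+1)}, \tag{12}
$$

with extrema taken over $l$. The mode $\Omega_1$ always lies strictly below the pair-breaking threshold $2\Delta_{\min}$. At $T=0$,

$$
2\Delta_{\min}-\Omega_k\ge\left[\frac1{\sqrt2\,(2k+1)}-1+\frac{2\sqrt2}{\pi}\right]\varepsilon,\qquad 2\Delta_{\max}\le\varepsilon . \tag{13}
$$

Every shell $N\ge6$ thus has at least three Leggett modes below the threshold. Their binding energies exceed $0.13\varepsilon$, $0.04\varepsilon$ and $0.001\varepsilon$, however large the gas is.

**E. Thermal branch ($d=3$).** The remaining nonzero frequencies of order $g$ are

$$
\Omega^{(\nu)}_l=2\,|\langle N+\nu,l|\Delta|N-\nu,l\rangle|,\qquad 1\le\nu\le N. \tag{14}
$$

They have no collective shift. A probe drives them only through occupation differences of order $e^{-\nu/T}$. As $T/T_c\to0$,

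$$
0<\Omega_l^{(\nu)}\le\frac{2\sqrt2}{\pi}\,\frac{\xi_\nu\,\varepsilon}{4\nu^2-1},\qquad \xi_\nu=\frac{\sqrt{(N+1-\nu)!\,(N+1+\nu)!}}{(N+1)!}. \tag{15}
$$

**F. Edge mode ($d=3$).** Let $\Omega_{\rm e}$ be the lowest mode of the band near $\Omega=2$, omitting transitions whose occupation difference vanishes at this order. Then $\Omega_{\rm e}\le2-\varepsilon/\sqrt2$ for all $T\le T_c$.

At $T=0$ the quasiparticle transitions of this band lie above $2-0.35\varepsilon$, so the mode is detached from them uniformly in $N$. At $T_c$ it is a pure pair vibration with $\Omega_{\rm e}<2-1.01\varepsilon$. Its weight in the density response is $O(T_c-T)$ as $T\uparrow T_c$.

## IV. Collective mode analysis

### A. Low band

Equation (4) reads $m=\Phi(m)$ with $\Phi(m)=\tanh(Wm/4T)$. The map $\Phi$ is increasing, and $\Phi(tm)>t\Phi(m)$ for $m>0$ and $0<t<1$.

A positive solution obeys $Wm>4Tm$, so $w_0>4T$ by the Perron-Frobenius theorem. Conversely, if $w_0>4T$, iterating $\Phi$ on a small multiple of the Perron vector gives a bounded increasing sequence, and hence a solution. If two positive solutions had $t=\min_l m_l/m'_l<1$, then $m\ge\Phi(tm')>tm'$, a contradiction.

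Taking the inner product of $Wm\ge4T(m+m^3/3)$ with the Perron vector also gives

$$
m_{\max}^2=O(T_c-T). \tag{16}
$$

Now set $n=0$ in Eq. (3). On each level $\nu\ne0$, $\bar R$ is a multiple of the identity, so the last commutator vanishes there. The problem is therefore block triangular. In the block $\nu=0$ write $\delta R=\frac12(X_0+\mathbf X\cdot\boldsymbol\tau)$. Monopole operators on the shell commute with each other, so

$$
\dot X_0=\dot X_1=0,\qquad \dot X_2=(2\Delta-mW)X_3,\qquad \dot X_3=-(2\Delta-mW)X_2 . \tag{17}
$$

Putting $X_{2,l}=m_l\theta_l$ and using Eq. (4) gives Eq. (10). The amplitude $X_1$ does not oscillate. An amplitude probe $PfP\tau_1$ commutes with $\bar R$, so it does not drive the band.

Equation (10) is symmetric for the weights $D_lm_l$. Its quadratic form is $\frac12\sum_{ll'} D_lW_{ll'}m_lm_{l'}(\theta_l-\theta_{l'})^2$, which vanishes only for constant $\theta$. This proves A.

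### B. Exact eigenstates

We follow the flat-band argument of Refs. [13–15]. Let $n_\sigma(\mathbf r)$ be the density projected on the open shell. It obeys $n_\sigma^2=\rho\,n_\sigma$. Up to a constant, first-order degenerate perturbation theory for Eq. (1) therefore gives

$$
H_{\rm sh}=\frac g2\int S(\mathbf r)^2,\qquad S=n_\uparrow-n_\downarrow .
$$

Choose real orbitals $\varphi_i$ in the shell, and define

$$
(E_{\mathbf r})_{ij}=\varphi_i(\mathbf r)\varphi_j(\mathbf r),\qquad \eta^\dagger(X)=\sum_{ij}X_{ij}a^\dagger_{i\uparrow}a^\dagger_{j\downarrow}.
$$

Then $[S(\mathbf r),\eta^\dagger(X)]=\eta^\dagger([E_{\mathbf r},X])$. Hence $|p\rangle=\eta^\dagger(P)^p|0\rangle$ is annihilated by every $S(\mathbf r)$ and is a ground state. Commuting twice gives

$$
H_{\rm sh}\,\eta^\dagger(X)|p-1\rangle=\eta^\dagger\!\left(\{\Delta^0,X\}-WX\right)|p-1\rangle,\qquad \Delta^0=\tfrac12WP. \tag{18}
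$$

For monopole $X$ this is Eq. (10) with $m_l=1$. Its excited eigenvectors are traceless. For such $X$, the state $\eta^\dagger(X)|0\rangle$ is the lowest member of a pseudospin multiplet of length $D-1$. The states in Eq. (18) are therefore nonzero for $1\le p\le D-1$.

For real symmetric $X$, direct commutation gives

$$
\sum_{ij\sigma}X_{ij}a^\dagger_{i\sigma}a_{j\sigma}|p\rangle=2p\,\eta^\dagger(X)|p-1\rangle,
$$

$$
\eta(X)|p\rangle=p\operatorname{tr}X\,|p-1\rangle-p(p-1)\,\eta^\dagger(X)|p-2\rangle .
$$

So density probes, pair addition and pair removal reach only the states (18). The second identity also shows that the exact half-filled BCS ground state $e^{\eta^\dagger(P)}|0\rangle$ is an eigenstate of every amplitude operator $\eta(X)+\eta^\dagger(X)$. The absence of a Higgs line is thus not an artifact of the GRPA.

For uniqueness, view a state as a matrix on $\bigwedge^p\mathbb C^D$. It has zero energy only if it commutes with the action of every $E_{\mathbf r}$. By analyticity we can choose $D$ nearby points whose vectors $\varphi(\mathbf r_i)$ are independent and pairwise nonorthogonal.

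The corresponding $E_{\mathbf r_i}$ generate the Lie algebra $\mathfrak{gl}(D)$, by induction. Suppose $\mathfrak{gl}(U)$ has been generated on the span $U$ of the earlier vectors. Commuting the projector on $U$ once and twice with the next $E_{\mathbf r_i}$ isolates its two nonzero off-diagonal blocks, and these enlarge $U$ by one dimension. Since $\bigwedge^p\mathbb C^D$ is irreducible, Schur's lemma proves uniqueness.

### C. Two dimensions

Here $c_n=1$. By Eq. (7), the coefficients of $P_n(\mathbf r,\mathbf r)$ on $\chi_j$ equal $(2\pi)^{-1/2}$ for $j\le n$. Those of $\bar n$ are therefore proportional to $N-j+\frac12$ for $j\le N$.

This linear function contains only $h_0$ and $h_1$, and $\lambda_{1,0}=0$. Hence $P\bar nP$ is a multiple of $P$. On the open shell, the Hartree field only shifts the chemical potential.

Equations (5) and (9) give $w_k=\gamma b_k^2$ and $WP=\gamma P$. So $m_l$ and $\Delta_l$ do not depend on $l$, and Eq. (17) holds for every multipole. This gives Eq. (11) for $k=k'$.

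For angular momentum $2M>0$ we repeat the argument of Sec. II. At a fixed number of quanta, the two-body contact interaction has magnitude $\gamma$ on relative $s$ waves and vanishes otherwise. These states are $Z_+^{2M}$ times polynomials in $x,y$, where $Z_+$ is a circular component of $\mathbf z_1+\mathbf z_2$. On the polynomials, $u^\dagger$ acts as

$$
x\partial_x^2+(2M+1)\partial_x+y\partial_y^2+\partial_y .
$$

Its kernel at $2K$ quanta is spanned by

$$
Z_+^{2M}\sum_i(-1)^i\binom{K-M}{i}\binom{K+M}{i}x^{K-M-i}y^i .
$$

The evaluation that gave Eq. (6) now replaces $Z_+$, $x$, $y$ by $\cos\frac\theta2$, $\cos^2\frac\theta2$, $\sin^2\frac\theta2$. The result is the Wigner function $d^K_{MM}(\theta)$.

Its mean over $\theta$ is $d^K_{M0}(\pi/2)^2$. This equals $b_kb_{k'}$ for $K=k+k'$ and $M=k-k'$, and vanishes when $K-M$ is odd. Including negative $M$, we have found $(N+1)(N+2)/2$ nonzero eigenvalues $\gamma b_kb_{k'}$ of $W$. This is the dimension of the space of symmetric $X$, so the list (11) is complete.

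### D. Three dimensions

For real $n\ge0$, the beta integral gives

$$
c_n=1+\int_0^1(1-t^n)\,d\kappa(t),\qquad d\kappa=\frac{t^{1/2}\,dt}{\pi(1-t)^{3/2}}, \tag{19}
$$

so $c_n$ is concave. Log-convexity of $\Gamma$ gives $\sqrt{n+\frac12}\le\frac{\sqrt\pi}{2}c_n\le\sqrt{n+1}$.

The range of $A_{s,q}$ has definite parity under $j\to s-j$. In $A^{1/2}CA^{1/2}$ we may therefore replace $C$ by its even part, which obeys

$$
\tfrac12(1+c_s)\le\tfrac12(c_j+c_{s-j})\le c_{s/2}\le\sqrt{2(s+2)/\pi}. \tag{20}
$$

The left side is at least $\sqrt{(s+2)/\pi}$. Since $W$ and $gB_{N,0}$ have the same nonzero eigenvalues, the min-max principle and Eq. (9) give

$$
\frac{\varepsilon}{\sqrt2\,(2k+1)}\le w_k\le\frac{\varepsilon}{2k+1}. \tag{21}
$$

The operator in Eq. (10) is similar to $2\Delta-m^{1/2}Wm^{1/2}$. Applying min-max again gives Eq. (12).

*Matrix elements of the gap.* At $T=0$ the gap is $g\rho/2$. By Eq. (7), the part of the multiplication operator $g\rho$ with $2N$ quanta in total is $\gamma\sum_jc_{N-j}\,x^jy^{N-j}/[j!(N-j)!]$. By Eq. (19), this equals

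$$
\gamma P+\gamma\int\left[P-\frac{(t_+u+t_-v)^N}{N!}\right]d\kappa,\qquad t_\pm=\frac{1\pm t}2 .
$$

Now $e^{t_+u+t_-v}$ is the kernel of $e^{t_-\mathbf z^2/2}\,t_+^{\hat n}\,e^{t_-\partial^2/2}$. The radial ladder relations give its matrix element from $|N-\nu,l\rangle$ to $|N+\nu,l\rangle$:

$$
\sum_{0\le2k\le N-\nu-l}\frac{\sqrt{\beta_k(N-\nu)\,\beta_{k+\nu}(N+\nu)}}{k!\,(k+\nu)!}\;t_-^{2k+\nu}\,t_+^{N-2k-\nu}, \tag{22}
$$

where

$$
\beta_k(n)=\prod_{i=0}^{k-1}\frac{(n-2i)(n-2i+1)-l(l+1)}4\le\frac{(n+1)!}{4^k(n+1-2k)!}.
$$

Using $\sqrt t\le t_+$ and extending the integration over $t_-$ to $[0,1]$, we get, for $i\ge1$,

$$
\int t_-^i\,t_+^{N-i}\,d\kappa\le\frac{\Gamma(i-\frac12)\,(N+1-i)!}{\sqrt2\,\pi\,\Gamma(N+\frac32)} .
$$

Also $(N+1)!/\Gamma(N+\frac32)\le\sqrt{N+2}$. Each term of Eq. (22) with $2k+\nu\ge1$ therefore contributes at most $\xi_\nu\varepsilon\,\alpha_{k\nu}/(2\sqrt\pi)$ in magnitude to $g\rho$, where

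$$
\alpha_{k\nu}=\frac{\Gamma(2k+\nu-\frac12)}{2^{2k+\nu}\,k!\,(k+\nu)!},\qquad \sum_{k\ge0}\alpha_{k\nu}=\frac{\sqrt{2/\pi}}{\nu^2-\frac14}. \tag{23}
$$

The sum is Gauss's formula for ${}_2F_1(\frac\nu2-\frac14,\frac\nu2+\frac14;\nu+1;1)$.

For $\nu=0$, the term $k=0$ is independent of $l$ and is the only term when $l=N$. It averages $c_n$ over a symmetric binomial distribution, so $2\Delta^0_N\le\varepsilon$ by Eq. (20). For the other terms we keep the first factor of $\beta_k$ exactly and use $\alpha_{00}=-2\sqrt\pi$:

$$
0\le2\Delta_N^0-2\Delta_l^0\le\left(1-\frac{2\sqrt2}\pi\right)\left[1-\frac{l(l+1)}{N(N+1)}\right]\varepsilon . \tag{24}
$$

Equations (12) and (24) prove Eq. (13).

*Binding at every temperature.* Let $l$ be the channel with the smallest gap, and put $Z=\sum_{l'}D_{l'}m_{l'}$. The trial vector $\theta_{l'}=\delta_{ll'}-D_lm_l/Z$ is orthogonal to the Goldstone mode, so

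$$
\Omega_1\le\frac{2\Delta_l-W_{ll}m_l}{1-D_lm_l/Z}.
$$

This is below $2\Delta_l$ if $W_{ll}/D_l>2\Delta_l/Z$. We bound the two sides separately.

Averaging Eq. (4) over the shell gives $2\Delta_l/Z\le2\Delta_N^0/D$. With $Y=\Pi_l/D_l-P/D$, expanding $\operatorname{tr}(YWY)$ gives

$$
\frac{W_{ll}}{D_l}\ge\operatorname{tr}(YWY)+\frac{4\Delta_l^0-2\Delta_N^0}{D}.
$$

Since $\operatorname{tr}Y^2=1/D_l-1/D$, Eq. (21) shows that it suffices to have

$$
\frac{\varepsilon\,(D/D_l-1)}{\sqrt2\,(N+1)}>2\,(2\Delta_N^0-2\Delta_l^0).
$$

For $l=N$ the right side vanishes. Otherwise $D_l\le D/2$. With $\zeta=(2l+1)/(2N+1)$, the left side is then at least $\varepsilon/(8\sqrt2\,\zeta)$. By Eq. (24), the right side is at most $0.21(1-\zeta^2)\varepsilon$. The inequality follows from $\zeta(1-\zeta^2)<0.385$, which completes D.

### E. Thermal branch

In the blocks $\nu\ne0$, Eq. (3) with $n=0$ reduces to $\Omega\,\delta R=[\mathcal H_1,\delta R]$. For each $l$ present in both shells, $\mathcal H_1$ is an off-diagonal $2\times2$ matrix. It couples a particle in shell $N+\nu$ to a hole in shell $N-\nu$, and its splitting is Eq. (14).

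For $\nu>0$, both eigenstates have energy $\nu+O(g)$ and hence occupation $O(e^{-\nu/T})$. The terms of Eq. (22) all have the same sign, and Eq. (23) gives Eq. (15).

### F. Edge mode

Set $n=2$ in Eq. (3) and write $\mathcal FX=[X,\bar R]$. The map $\mathcal F$ commutes with $[\mathcal H_1,\cdot\,]$. It equals $1$ on the block of levels $(1,-1)$, has eigenvalues $(1\pm m_l)/2$ on $(2,0)$ and $(0,-2)$, and vanishes elsewhere. The modes are therefore the eigenvectors of the Hermitian matrix

$$
2+[\mathcal H_1,\cdot\,]+\mathcal F^{1/2}V\mathcal F^{1/2} \tag{25}
$$

on the range of $\mathcal F$.

Take the trial vector whose only Nambu component is $X_{12}=P_{N+1}$. The commutator has zero expectation, since $\mathcal H_1$ is off-diagonal. By Eq. (20),

$$
\Omega_{\rm e}\le2-\frac{g\int P_{N+1}(\mathbf r,\mathbf r)^2}{\operatorname{tr}P_{N+1}}\le2-\frac{\varepsilon}{\sqrt2}.
$$

At $T=0$, the quasiparticle transitions are at least $2-\Omega_l^{(1)}$ or $2+\Delta_l-\frac12\Omega_l^{(2)}$. Since $\xi_1^2\le4/3$ and $\xi_2^2\le10/3$, Eq. (15) puts them above $2-0.35\varepsilon$.

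At $T_c$, Eq. (25) separates into a particle-hole sector, a pair-addition sector and a pair-removal sector. The nonzero particle-hole shifts are, up to sign, the eigenvalues of

$$
g\left(B_{N,1}+\tfrac12B_{N+1,1}+\tfrac12B_{N-1,1}\right).
$$

We have $\|A_{s,1}\|=\frac12$. Equation (20) and concavity of the square root then bound this operator by $\varepsilon$. Thus every density mode has $\Omega\ge2-\varepsilon$.

The downward shifts for pair addition are the eigenvalues of $g(B_{s,0}+B_{s,1})$ with $s=N+1$. By Eq. (9), $A=A_{s,0}+A_{s,1}$ has eigenvalue $1/(K+1)$ for every $K$.

Take $f_j=\sqrt{c_jc_{s-j}}\,(s-j)$, which contains only $K=0$ and $1$. The weight $c_jc_{s-j}$ has total $(s+1)(s+2)/2$, mean $s/2$ and variance $s(s+3)/16$. Hence

$$
\langle f,Af\rangle=\frac{3s(s+1)(s+2)(3s+1)}{64},
$$

$$
\langle f,C^{-1}f\rangle=\sum_jc_j(s-j)^2=\frac{2s(2s+3)(4s+3)}{105}\,c_s .
$$

The largest shift is at least $\gamma$ times their ratio. With $c_s\le2\sqrt{(s+1)/\pi}$, this gives

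$$
2-\Omega_{\rm e}\ge\frac{315\pi}{256\sqrt2}\,\frac{(s+2)(3s+1)}{(2s+3)(4s+3)}\,\varepsilon>1.01\,\varepsilon ,
$$

because the rational factor is at least $10/27$ for $s\ge3$.

The lowest mode at $T_c$ therefore lies in a pair sector, more than $0.01\varepsilon$ below the particle-hole spectrum. Below $T_c$, the matrix (25) changes by $O(\varepsilon\,m_{\max})$. The overlap of the lowest mode with a density probe is then $O(m_{\max})$, and its weight is $O(T_c-T)$ by Eq. (16). This proves F.

## V. Collective mode profiles

By Eq. (17), a mode of the low band has the pairing profile

$$
\delta\Delta(\mathbf r)\propto i\sum_lm_l\theta_l\,\rho_l(\mathbf r).
$$

The equilibrium gap is real, so this is a phase modulation. The density has the same profile, shifted by a quarter period. A comparison of pairing and density magnitudes, as used in Ref. [6], cannot distinguish it from an amplitude modulation.

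Orthogonality to the Goldstone mode gives $\sum_lD_lm_l\theta_l=0$, so the profile integrates to zero. It is not identically zero, because $W$ is positive definite. Every Leggett mode therefore has a node, in agreement with the low-band profiles computed in Ref. [6].

In a thermal mode, one quasiparticle alternates between a particle in shell $N+\nu$ and a hole in shell $N-\nu$, exchanging a pair with the condensate. This is an Andreev oscillation. Interactions among the thermal quasiparticles play no role in it, so at weak coupling the branch is not hydrodynamic second sound.

Near $T_c$, the edge mode moves pairs between the condensate and neighboring shells. This is consistent with the Josephson picture proposed in Ref. [6]. It also accounts for the fading of the mode at the transition: the frequency stays finite while the density weight vanishes.

## VI. Experimental considerations

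The operator $Pr^2P$ is a multiple of $P$. Modulating the trap frequency therefore does not excite the low band at leading order, but a quartic modulation does.

In two dimensions, the kernel of $Pr^4P$ is $u^{N-2}$ times an invariant of degree two in each of $\mathbf z_1$ and $\mathbf z_2$. It thus contains only the modes $k=k'=0$ and $1$. The zero-temperature response to a quartic modulation has a single low-frequency line,

$$
\Omega=\tfrac34\,\gamma ,
$$

where $\gamma=g/2\pi$ is the first-order binding energy of two atoms in the lowest shell. The line is the same for all $N\ge2$ and all $1\le p\le N$. It first appears at 8 and 10 atoms, and the latter system has been prepared [4].

Equation (11) also gives a quadrupole line at $\Omega_{10}=\Delta=g/4\pi$. This matches the lowest weak-coupling excitation found for 4 and 8 atoms by Rontani *et al.* [10], who noted that it lies near $\Delta$ rather than $2\Delta$. Equation (11) shows that this line persists in every open shell.

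The results have three limits:

- They are leading order in $g$ at fixed $N$. The coupling $k_Fa=-0.56$ emphasized in Ref. [6] lies outside this limit, so matching our branches to those at that coupling is an interpretation.
- The finite-temperature statements and result F are within BdG theory and the GRPA. The three-dimensional results use the Hartree-free model. Both approximations are those of Ref. [6].
- We have not shown that the edge mode is nodeless or that it is the strongest line.

## VII. Conclusions

At weak coupling, the low monopole band of an open-shell Fermi gas consists of Leggett oscillations between angular momentum channels. Unlike a closed shell near its pairing transition [3,9], the open shell has no low-lying Higgs line at leading order. The zero-temperature frequencies hold beyond mean field at every even filling.

In two dimensions the frequencies are the universal fractions (11) of $2\Delta$. In three dimensions the lowest one lies below the pair-breaking threshold throughout the superfluid phase. The thermal branch consists of Andreev oscillations, and the edge mode becomes a pair vibration with no density weight at $T_c$.
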